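\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,portrait]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two triangles and Stanley's conjecture]{Two triangles and Stanley's conjecture on dimer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05A15, 05B45; Secondary 11R18}

\keywords{dimer coverings, Stanley's conjecture, heptagonal triangle}

\begin{abstract}
Let $Q_k(x)$ be the denominator given by Stanley for the generating function of dimer coverings of rectangles of width $k$. Guo and Tao found that $Q_{14h-1}(x)$ and $Q_{30h-1}(x)$ have repeated roots for all $h\ge1$, contrary to a conjecture of Stanley. Their argument rests on two identities between nested radicals, which they state without proof. We give a short and complete proof that treats both families at once and involves no computation with radicals. It consists of a one-line lemma on triangles whose angles satisfy $8\cos\alpha\cos\beta\cos\gamma=-1$, applied to the triangles with angles in the ratios $1:2:4$ and $6:7:17$.
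\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $A_{k,n}$ for the number of dimer coverings (domino tilings) of a $k\times n$ rectangle. When the width $k$ is fixed, the series $F_k(x)=\sum_{n\ge0}A_{k,n}x^n$ is rational; see~\cite{KP80}. Starting from the product formula of Kasteleyn~\cite{Kas61} and Temperley and Fisher~\cite{TF61}, Stanley~\cite{Sta85} obtained the following denominator for it. Put $\ell=\lfloor k/2\rfloor$. For $1\le j\le \ell$, let $c_j>0$ and $\bar c_j=-1/c_j<0$ be the two solutions of
\begin{equation}\label{eq:cj}
  z-\frac1z=2\cos\frac{j\pi}{k+1},
\end{equation}
that is, the numbers $\cos\frac{j\pi}{k+1}\pm\sqrt{1+\cos^2\frac{j\pi}{k+1}}$. With $S$ ranging over the subsets of $\{1,\dots,\ell\}$, set
\begin{equation}\label{eq:Qk}
  a_S=\prod_{j\in S}c_j\prod_{j\notin S}\bar c_j,
  \qquad
  Q_k(x)=
  \begin{cases}
    \prod_S(1-a_Sx), & k\text{ even},\\[0.4em]
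    \prod_S(1-a_S^2x^2), & k\text{ odd}.
  \end{cases}
\end{equation}
Stanley's paper ends with a conjecture that reappears as Problem~33 of Lai's survey~\cite{Lai24}.

\begin{conjecture}[Stanley]\label{conj:Stanley}
All roots of $Q_k(x)$ are simple.
\end{conjecture}

Guo and Tao~\cite{GT26} recently found that this fails for $k=14h-1$ and $k=30h-1$. In terms of $c(\theta)=\cos\theta+\sqrt{1+\cos^2\theta}$, they deduce their theorem from the identities
\begin{equation}\label{eq:GT}
  c\Big(\frac{\pi}{7}\Big)=c\Big(\frac{2\pi}{7}\Big)\,c\Big(\frac{3\pi}{7}\Big),
  \qquad
  c\Big(\frac{7\pi}{30}\Big)=c\Big(\frac{\pi}{3}\Big)\,c\Big(\frac{13\pi}{30}\Big).
\end{equation}
These carry the whole difficulty, and \cite{GT26} gives no proof of them.

The aim of this note is to prove the theorem of Guo and Tao directly from the definition of $Q_k(x)$. Instead of multiplying radicals, we start from three cosines whose product is known and observe that they solve equations of the form~\eqref{eq:cj}. The multiplicative relations that result, and the idea of using such relations to produce equal factors in~\eqref{eq:Qk}, are due to Guo and Tao. Our contribution is their common derivation from Lemma~\ref{lem:triangle}.

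Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:further}, which the proof does not use, recovers the identities~\eqref{eq:GT} and shows without a computer that $k=13$ is the first counterexample.

\section{Main results}\label{sec:main}

\begin{lemma}\label{lem:triangle}
Suppose that the angles $\alpha,\beta,\gamma$ of a triangle, taken in any order, satisfy
\begin{equation}\label{eq:triangle}
  8\cos\alpha\cos\beta\cos\gamma=-1.
\end{equation}
Then $z=2\cos\alpha$ solves $z-1/z=2\cos(\beta-\gamma)$.
\end{lemma}

\begin{proof}
$z-1/z=-2\cos(\beta+\gamma)+4\cos\beta\cos\gamma=2\cos(\beta-\gamma)$.
\end{proof}

\begin{theorem}[Guo--Tao]\label{thm:main}
If $k=14h-1$ or $k=30h-1$ for an integer $h\ge1$, then $Q_k(x)$ has repeated roots.
\end{theorem}

\begin{proof}
Choose a triangle according to the following table, whose last column defines $r,s,t$ by $(\gamma-\beta,\ \gamma-\alpha,\ \beta-\alpha)=\frac{\pi}{k+1}(r,s,t)$.
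\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
  k & \ell & (\alpha,\beta,\gamma) & (r,s,t)\\ \hline
  14h-1 & 7h-1 & \frac{\pi}{7}(1,2,4) & (4h,6h,2h)\\
  30h-1 & 15h-1 & \frac{\pi}{30}(6,7,17) & (10h,11h,h)
\end{array}
\]
Both triangles satisfy~\eqref{eq:triangle}. Indeed, by the double-angle formula and the product-to-sum formula respectively,
\begin{align*}
  8\cos\tfrac{\pi}{7}\cos\tfrac{2\pi}{7}\cos\tfrac{4\pi}{7}
    &=\sin\tfrac{8\pi}{7}\big/\sin\tfrac{\pi}{7}=-1,\\
  8\cos\tfrac{\pi}{5}\cos\tfrac{7\pi}{30}\cos\tfrac{17\pi}{30}
    &=2\cos\tfrac{\pi}{5}\,\big(2\cos\tfrac{\pi}{3}+2\cos\tfrac{4\pi}{5}\big)=\varphi(1-\varphi)=-1,
\end{align*}
where $\varphi=2\cos\frac{\pi}{5}$ is the golden ratio.

The indices $r,s,t$ are distinct and lie in $\{1,\dots,\ell\}$. By Lemma~\ref{lem:triangle}, the numbers $2\cos\alpha$, $2\cos\beta$, $2\cos\gamma$ solve~\eqref{eq:cj} for $j=r,s,t$ respectively. As $\alpha,\beta$ are acute and $\gamma$ is obtuse, they are $c_r,c_s,\bar c_t$. So~\eqref{eq:triangle} says that
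\[
  c_rc_s\bar c_t=-1,\qquad\text{and hence}\qquad \bar c_r\bar c_sc_t=1.
\]
Multiplying by the remaining $\bar c_j$ gives $a_{\{r,s\}}=-a_{\{t\}}$. Since $k$ is odd, the nonconstant factor $1-a_{\{t\}}^2x^2$ occurs at least twice in~\eqref{eq:Qk}.
\end{proof}

\begin{remark}
In the same way $a_{U\cup\{r,s\}}=-a_{U\cup\{t\}}$ for each of the $2^{\ell-3}$ subsets $U$ of $\{1,\dots,\ell\}\setminus\{r,s,t\}$. Thus $Q_k(x)$ is divisible by the square of a polynomial of degree $2^{\ell-2}$. For $k=13$ this accounts for the squared factor of degree $16$ computed in~\cite{GT26}.
\end{remark}

\section{Further discussions}\label{sec:further}

For any triangle with $\alpha\le\beta\le\gamma$ that satisfies~\eqref{eq:triangle}, the argument above gives
\[
  c(\beta-\alpha)=c(\gamma-\beta)\,c(\gamma-\alpha).
\]
Our first triangle yields the first identity in~\eqref{eq:GT}. Our second yields $c(\frac{\pi}{30})=c(\frac{\pi}{3})c(\frac{11\pi}{30})$, which is recorded in~\cite[Section~3]{GT26} as the outcome of numerical experiments. The triangle $\frac{\pi}{30}(1,11,18)$ also satisfies~\eqref{eq:triangle}, because $4\cos\frac{\pi}{30}\cos\frac{11\pi}{30}=1+2\cos\frac{2\pi}{5}=\varphi$ and $2\cos\frac{3\pi}{5}=1-\varphi$. Since $c(\pi-\theta)=1/c(\theta)$, it yields the second identity in~\eqref{eq:GT}.

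The trigonometry behind these triangles is classical. The first is the heptagonal triangle studied by Bankoff and Garfunkel~\cite{BG73}. In general, \eqref{eq:triangle} is equivalent to $\cos2\alpha+\cos2\beta+\cos2\gamma=-\frac12$, and for our three triangles this becomes, respectively,
\begin{align*}
  \cos\tfrac{\pi}{7}-\cos\tfrac{2\pi}{7}+\cos\tfrac{3\pi}{7}&=\tfrac12,\\
  -\cos\tfrac{2\pi}{5}+\cos\tfrac{2\pi}{15}-\cos\tfrac{7\pi}{15}&=\tfrac12,\\
  \cos\tfrac{\pi}{5}-\cos\tfrac{\pi}{15}+\cos\tfrac{4\pi}{15}&=\tfrac12.
\end{align*}
These are the three sporadic relations among three cosines in the list of Conway and Jones~\cite[Theorem~7]{CJ76}. Guo and Tao conjecture that Theorem~\ref{thm:main} gives every counterexample to Conjecture~\ref{conj:Stanley}. We do not prove this, since a relation among the $c_j$ is not known to have to come from triangles.

Finally, Guo and Tao check by computer that no $k<13$ is a counterexample. This can also be done by hand, by adapting the valuation argument with which they prove a theorem of Lagarias in~\cite[Section~2]{GT26}.

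\begin{proposition}\label{prop:small}
For $1\le k\le12$, all roots of $Q_k(x)$ are simple.
\end{proposition}

\begin{proof}
A repeated root gives subsets $S\ne T$ with $a_S=\pm a_T$, the sign being $+$ when $k$ is even. Taking absolute values, we get
\begin{equation}\label{eq:relation}
  \prod_{j\in S\setminus T}c_j=\prod_{j\in T\setminus S}c_j.
\end{equation}
Because $c_1>\dots>c_\ell>1$, at least three indices occur here. This excludes $k\le5$. If $k=6$, exactly three occur, so $a_S$ and $a_T$ have opposite signs, which is impossible.

Now let $8\le N=k+1\le13$, and fix an index $j\ne N/4$ occurring in~\eqref{eq:relation}. For $1\le i\le\ell$ put $d_i=(c_i+1/c_i)^2=6+2\cos\frac{2i\pi}{N}$. With $m=N/\gcd(j,N)$, the norm of $d_j$ from $\Q(\cos\frac{2\pi}{m})$ to $\Q$ is found by evaluating the minimal polynomial of $2\cos\frac{2\pi}{m}$ at $-6$ and taking the absolute value:
\[
\begin{array}{c|ccccccccc}
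  m & 3&5&6&8&9&10&11&12&13\\ \hline
  \text{norm} & 5&29&7&2\cdot17&197&41&5741&3\cdot11&33461
\end{array}
\]
Each norm is squarefree, and its largest prime factor $p$ does not divide $2N$. So $p$ is unramified in the cyclotomic field $K$ of order $2N$, and some prime $\mathfrak q$ of $K$ above $p$ divides $d_j$ exactly once. For $i\ne j$, the difference
\[
  d_i-d_j=2\sin\tfrac{(j+i)\pi}{N}\cdot2\sin\tfrac{(j-i)\pi}{N}
\]
divides $N^2$, so $\mathfrak q\nmid d_i$. Hence $\mathfrak q$ is unramified in $K(\sqrt{d_i}:i\ne j)$. By~\eqref{eq:relation}, however, this field contains $c_j$, and therefore $\sqrt{d_j}$. This is a contradiction.
\end{proof}

\end{document}
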